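\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbU}{{\mathbb U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
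\newcommand{\Dom}{{\rm Dom}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\PART}[2]{\bigskip
 \begin{center}\Large Part #1\\ #2\end{center}\medskip
 \renewcommand{\thesection}{#1.\arabic{section}}}

\begin{document}

\title[Small slaloms without strategies]{Small slaloms without strategies:\\
preservation theorems for $\lambda$--support iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E40; Secondary 03E35, 03E05}

\begin{abstract}
For an inaccessible $\lambda$, Ros{\l}anowski and Shelah derived the Sacks and
bounding properties of a $\lambda$--support iteration from game versions of
these properties for the iterands. We prove preservation theorems for the
properties themselves. In iterations of strategically complete forcing notions,
adding no subsets of $\lambda$ is preserved whenever the limit is
$\lambda$--proper, and the Sacks property is preserved whenever the limit is
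bounding. All three properties are preserved in iterations of reasonably
B--bounding forcing notions. In contrast, an $\omega$--step iteration of fuzzy
proper forcing notions with the Sacks property may add a $\lambda$--Cohen real.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Countable support iterations of proper forcing notions preserve
${}^\omega\omega$--bounding and the Sacks property, but they may add a real when
no iterand does (see Shelah \cite[Ch.~V, VI]{Shf}, Jensen and Johnsbr{\aa}ten
\cite{JJ}). We study what becomes of these three facts for iterations with
supports of size $\lambda$, where $\lambda$ is strongly inaccessible.

Our starting point is Ros{\l}anowski and Shelah \cite{RS777}, which contains two
kinds of iteration theorems. By \cite[A.2.3, A.2.6]{RS777}, the limit has the
$\bar\lambda$--Sacks property (is $\lambda$--bounding) if every iterand has the
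{\em strong\/} version of that property, which asks for a winning strategy in a
fusion game. By \cite[A.3.10]{RS777}, iterations of {\em fuzzy proper\/} forcing
notions have generic conditions and so preserve $\lambda^+$.

The first line of work was continued by the reasonably A-- and B--bounding
properties of \cite{RS860}, their variants in \cite{RS888}, \cite{RS890}, and
the fusion games of Baumhauer, Goldstern and Shelah \cite[\S2.4]{BGS}; see
Ros{\l}anowski \cite{Ro} for a recent account. In these results a bound on the
new functions in the limit comes from strategies which witness such a bound for
the iterands. Similarly, Shelah \cite{Sh587}, \cite{Sh667} obtains
distributivity of the limit from special completeness properties of the
iterands. The absence of preservation theorems of the classical form was pointed
out by Brendle, Brooke-Taylor, Friedman and Montoya \cite[\S5]{BBFM}. We prove
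the following (for the definitions see \ref{props} and \ref{Bdef}).

\begin{maintheorem}
Let $\lambda$ be strongly inaccessible and let $\bbP_\gamma$ be the limit of a
$\lambda$--support iteration of strategically $({<}\lambda)$--complete forcing
notions.
\begin{enumerate}
\item If no iterand adds a subset of $\lambda$ and $\bbP_\gamma$ is
$\lambda$--proper (or just has $\lambda$--covering), then $\bbP_\gamma$ adds no
$\lambda$--sequence of ordinals.
\item If every iterand has the $\bar\mu$--Sacks property and $\bbP_\gamma$ is
$\lambda$--bounding, then $\bbP_\gamma$ has the $\bar\mu$--Sacks property.
\item Suppose that the iterands are reasonably B--bounding over some fixed
normal filter. If all of them are $\lambda$--bounding, or all have the
$\bar\mu$--Sacks property, or all add no subsets of $\lambda$, then the same is
true of $\bbP_\gamma$.
\end{enumerate}
\end{maintheorem}

Clause (3) includes \cite[A.2.3(a), A.2.6(a)]{RS777}. The game in its hypothesis
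only takes the place of properness: the strategy may use arbitrary sets of size
${<}\lambda$, it has to succeed only at almost all stages from a stationary set,
and B--bounding forcing notions may add unbounded functions (see
\cite[\S1]{RS888}). Clause (1) strengthens the conclusion of
\cite[A.3.10]{RS777} for iterands adding no subsets of $\lambda$. It holds for
every regular uncountable $\lambda$, including $\aleph_1$.

One would like $\lambda$--properness of the limit to suffice for the bounding
and Sacks properties as well. We show in ZFC that it does not, even for strongly
fuzzy proper iterands (Theorem \ref{counter}). So for the iterations of
\cite[A.3.10]{RS777} the classical picture is reversed: adding no new
$\lambda$--reals is preserved, while the bounding and Sacks properties are not.

The positive results come from repeating an approximation $\omega$ times and
then running a recursion along the coordinates inside the ground model. Closing
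off in $\omega$ steps is familiar from the construction of ``flat'' conditions
in closed iterations, and from the comparison of two dominating numbers in
Cummings and Shelah \cite{CS}.

Part A contains the preservation theorems. Section A.1 gives a counting lemma,
Section A.2 proves (1) and (2), and Section A.3 proves (3). Part B contains the
examples. In Section B.4 we exhibit iterands covered by (3) which are not
strongly $\lambda$--bounding, and we obtain the uniformization of
\cite[B.4.4]{RS777} together with $2^\lambda=\lambda^+$. The counterexample is
in Section B.5.
\medskip

\noindent{\bf Notation}\qquad
As in \cite{RS777}, $p\leq q$ means that $q$ is the stronger condition, and
$\lambda$--complete means that increasing chains of length ${<}\lambda$ have
upper bounds. We cite \cite{RS777} by the numbering of its version of February
2003. Names carry a dot. A condition {\em decides\/} a name if it forces it to
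equal a particular member of the ground model. A sequence is {\em short\/} if
its length is ${<}\lambda$. The cardinal $\chi$ is regular and large enough.

An iteration is written $\bar\bbQ=\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\gamma
\rangle$, with limit $\bbP_\gamma$. For $p\in\bbP_\gamma$, each $p(\xi)$ is a
$\bbP_\xi$--name for a member of $\dot\bbQ_\xi$, taken to be the weakest one if
$\xi\notin\Dom(p)$. For a generic $G\subseteq\bbP_\gamma$ we let $G_\xi=G\cap
\bbP_\xi$, and $G(\xi)$ is the generic filter added at the coordinate $\xi$.

In the {\em completeness game\/} two players build an increasing sequence of
conditions in $\lambda$ rounds. In each round Incomplete moves first and
Complete answers. A forcing notion is {\em strategically
$({<}\lambda)$--complete\/} if Complete has a strategy ensuring that every short
partial play has an upper bound. Such forcing notions add no short sequences of
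ordinals, and the property is preserved by $\lambda$--support iterations
\cite[A.1.5]{RS777}.

\begin{context}
\label{context}
\begin{enumerate}
\item[(a)] $\lambda$ is strongly inaccessible.
\item[(b)] $\bar\mu=\langle\mu_\delta:\delta<\lambda\rangle$ is a sequence of
infinite regular cardinals $\mu_\delta\leq\lambda$ such that $\nu^{|\delta|}<
\mu_\delta$ for all $\nu<\mu_\delta$.
\item[(c)] $\cU$ is a proper normal filter on $\lambda$ containing the clubs.
\end{enumerate}
\end{context}

The sequences $\bar\lambda$ of \cite{RS777} satisfy (b).

\begin{definition}
\label{props}
Let $\bbP$ be a forcing notion and $\kappa$ a regular uncountable cardinal.
Below, $f$ ranges over functions in generic extensions by $\bbP$ with values in
$\bV$.
\begin{enumerate}
\item $\bbP$ is {\em $({<}\kappa)$--distributive\/} if every $f$ whose domain is
an ordinal ${<}\kappa$ belongs to $\bV$. It has {\em $({<}\kappa)$--covering\/}
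if the range of every such $f$ is included in a set from $\bV$ whose size in
$\bV$ is ${<}\kappa$. For $\kappa=\theta^+$ we say {\em
$\theta$--distributive\/} and {\em $\theta$--covering}.
\item $\bbP$ has the {\em $\bar\mu$--Sacks property\/} if for every $f$ with
domain $\lambda$ there is $\langle a_\delta:\delta<\lambda\rangle\in\bV$ such
that $|a_\delta|<\mu_\delta$ and $f(\delta)\in a_\delta$ for all $\delta$.
\item $\bbP$ is {\em $\lambda$--bounding\/} if (2) holds with $|a_\delta|<
\lambda$ in place of $|a_\delta|<\mu_\delta$.
\end{enumerate}
\end{definition}

Both $\lambda$--properness and $\lambda$--bounding imply $\lambda$--covering.

\PART{A}{Preservation theorems}

\section{Traces of the generic filter}
In this section $\kappa$ is a regular uncountable cardinal and $\bar\bbQ$ is an
iteration with supports of size ${<}\kappa$.

\begin{definition}
Let $G\subseteq\bbP_\gamma$ be generic. A condition $q\in\bbP_\gamma$ {\em holds
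at\/} $\xi$ if $q(\xi)^{G_\xi}\in G(\xi)$, and otherwise it {\em fails at\/}
$\xi$. For $X\subseteq\bbP_\gamma$ from $\bV$ we put
\[\tr(X,\xi)=\{q\in X: q\mbox{ holds at }\xi\}\in\bV[G_{\xi+1}].\]
\end{definition}

The next two facts are standard.

\begin{proposition}
\label{basic}
Let $G\subseteq\bbP_\gamma$ be generic.
\begin{enumerate}
\item $q\in G$ if and only if $q$ holds at every $\xi\in\Dom(q)$.
\item Suppose that $\langle\dot\cO_\xi:\xi\in u\rangle\in\bV$, where $u\subseteq
\gamma$, $|u|<\kappa$, and $\dot\cO_\xi$ is a $\bbP_\xi$--name for a dense
subset of $\dot\bbQ_\xi$. Then there is $r\in G$ such that $r(\xi)^{G_\xi}\in
\dot\cO_\xi^{G_\xi}$ for all $\xi\in u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad One direction is immediate. Suppose $r$ forces that $q$ holds
everywhere. Then each $r\rest\xi$ forces that $r(\xi)$ and $q(\xi)$ are
compatible. Choosing names for common extensions, for $\xi\in\Dom(r)\cup
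\Dom(q)$, we get a common extension of $r$ and $q$. This applies to all
conditions above $r$, so $r$ forces $q$ into the generic filter.

(2)\quad Any condition can be strengthened at all the coordinates in $u$ at
once.
\end{proof}

\begin{lemma}
\label{count}
Assume the following in $\bV$.
\begin{enumerate}
\item[(a)] $\langle X_n:n<\omega\rangle$ and $\langle u_n:n<\omega\rangle$ are
$\subseteq$--increasing sequences of subsets of $\bbP_\gamma$ and of $\gamma$,
with unions $X$ and $u$, and $w\subseteq\gamma$.
\item[(b)] Either $w=\emptyset$ and $\mu=2$, or $\mu$ is an infinite regular
cardinal and $\nu^{|w|+\aleph_0}<\mu$ for all $\nu<\mu$.
\item[(c)] $\bbP_\gamma$ is $(|w|+\aleph_0)$--distributive.
\item[(d)] For $n<\omega$ and $\xi\in u_n$, $\dot S^n_\xi$ is a
$\bbP_\xi$--name for a set from $\bV$ whose size in $\bV$ is ${<}\mu$, and is at
most $1$ if $\xi\notin w$.
\end{enumerate}
Then there is a family $\cY\in\bV$ of size ${<}\mu$ such that $G\cap X\in\cY$
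for every generic $G\subseteq\bbP_\gamma$ which satisfies
\begin{enumerate}
\item[(i)] $\tr(X_n,\xi)\in(\dot S^n_\xi)^{G_\xi}$ for $n<\omega$, $\xi\in
u_n$,
\item[(ii)] some member of $X\cap G_\xi$ decides $\dot S^n_\xi$, for $n<\omega$,
$\xi\in u_n$,
\item[(iii)] every $q\in X\setminus G$ fails at some $\xi\in u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence $y=\langle y(\xi):\xi\in u\rangle$ of subsets of $X$ and
$\zeta\leq\gamma$ let
\[G^y_\zeta=\{q\in X\cap\bbP_\zeta:(\forall\xi\in u\cap\zeta)(q\in y(\xi))\}.\]
This set depends only on $y\rest\zeta$. Call $y$ {\em admissible\/} if for all
$n<\omega$ and $\xi\in u_n$ there is exactly one $s\in\bV$ such that some member
of $G^y_\xi$ forces $\dot S^n_\xi=s$, and for this $s$ we have $y(\xi)\cap X_n
\in s$. The definition has the relevant instances of the forcing relation of
$\bV$ as a parameter, and it is absolute between $\bV$ and $\bV[G]$.

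Note that $y(\xi)=\bigcup\{y(\xi)\cap X_n:\xi\in u_n\}$. So if $y$ is admissible
and $\xi\in u\setminus w$, then $y(\xi)$ is computed from $y\rest\xi$ by a fixed
absolute rule. Hence each $y\rest\zeta$ is computed from $y\rest(w\cap\zeta)$ by
an absolute recursion.

Let $Y$ be the set of admissible sequences in $\bV$ and let $\cY=\{G^y_\gamma:
y\in Y\}$. If $w=\emptyset$, then $|Y|\leq1$. Otherwise put $Y_\zeta=\{y\rest
\zeta:y\in Y\}$. We show $|Y_\zeta|<\mu$ by induction on $\zeta\leq\gamma$. Let
$\xi\in w\cap u\cap\zeta$. The number of extensions in $Y_{\xi+1}$ of a member
of $Y_\xi$ is at most a product of countably many cardinals ${<}\mu$, so it is
${<}\mu$. Thus $|Y_{\xi+1}|<\mu$ by the inductive hypothesis and regularity.
Using (b) again,
\[|Y_\zeta|\leq\prod\{|Y_{\xi+1}|:\xi\in w\cap u\cap\zeta\}<\mu.\]

Now let $G$ satisfy (i)--(iii), and let $y(\xi)=\tr(X,\xi)$ for $\xi\in u$. A
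member of $\bbP_\zeta$ can fail only below $\zeta$, so (iii) gives $G^y_\zeta=
X\cap G_\zeta$ for all $\zeta\leq\gamma$. By (i) and (ii), $y$ is admissible.
The sets $y(\xi)\cap X_n$, for $\xi\in w\cap u_n$, lie in $\bV$, so $y\rest w\in
\bV$ by (c). Running the recursion in $\bV$ we see that $y\in\bV$. Hence $y\in
Y$ and $G\cap X=G^y_\gamma\in\cY$.
\end{proof}

\section{Distributivity and the Sacks property}
Our first theorem does not use Context \ref{context}.

\begin{theorem}
\label{dist}
Let $\kappa$ be a regular uncountable cardinal and let $\bar\bbQ$ be an
iteration with supports of size ${<}\kappa$ whose iterands are forced to be
$({<}\kappa)$--distributive. Then $\bbP_\gamma$ is $({<}\kappa)$--distributive
if and only if it is $\aleph_0$--distributive and has $({<}\kappa)$--covering.
\end{theorem}

\begin{proof}
The two conditions are clearly necessary. They pass from $\bbP_\gamma$ to
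$\bbP_\xi$ for $\xi<\gamma$, so by induction on $\gamma$ we may assume that all
these $\bbP_\xi$ are $({<}\kappa)$--distributive.

Let $\dot f$ be a name for a function from some $\alpha<\kappa$ to $\bV$, and
work in a generic extension $\bV[G]$. We choose sets $X_n\in\bV$ of fewer than
$\kappa$ conditions, and sequences of names $\langle\dot S^n_\xi:\xi\in u_n
\rangle\in\bV$, where $u_n=\bigcup_{q\in X_n}\Dom(q)$. By covering, take $X_0$
such that each $\dot f(\beta)$ is decided by a member of $G\cap X_0$.

Suppose $X_n$ is chosen. In $\bV^{\bbP_\xi}$, the conditions of $\dot\bbQ_\xi$
which decide $\tr(X_n,\xi)$ are dense, and the values they give to it belong to
$\bV$ by the inductive hypothesis. By \ref{basic}(2) there is $r\in G$ such that
$r(\xi)^{G_\xi}$ decides $\tr(X_n,\xi)$ for every $\xi\in u_n$. Let $\dot
S^n_\xi$ be a $\bbP_\xi$--name for the singleton of the value which $r(\xi)$
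gives to $\tr(X_n,\xi)$, or for $\emptyset$ if it gives none. The sequence of
these names is defined in $\bV$ from $r$ and $X_n$. By covering, choose
$X_{n+1}\supseteq X_n$ so that for every $\xi\in u_n$ some member of $X_{n+1}
\cap G_\xi$ decides $\dot S^n_\xi$.

Since $\bbP_\gamma$ is $\aleph_0$--distributive, the whole $\omega$--sequence of
our choices belongs to $\bV$. Apply \ref{count} with $w=\emptyset$. The filter
$G$ satisfies (i) and (ii) by the construction, and (iii) by \ref{basic}(1).
Hence $G\cap\bigcup_nX_n\in\bV$, and this set determines $\dot f^G$.
\end{proof}

\begin{corollary}
\label{nnr}
Let $\theta$ be an uncountable cardinal and let $\bar\bbQ$ be a
$\theta$--support iteration whose limit is $\aleph_0$--distributive and has
$\theta$--covering. If no iterand adds a subset of $\theta$, then $\bbP_\gamma$
is $\theta$--distributive.

In particular, if $\bar\bbQ$ is an iteration of fuzzy proper forcing notions as
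in \cite[A.3.10]{RS777} and no iterand adds a subset of $\lambda$, then
$\bbP_\gamma$ is $\lambda$--distributive.
\end{corollary}

\begin{proof}
By covering, a $\theta$--sequence of ordinals in $\bV[G_{\xi+1}]$ is coded over
$\bV$ by a subset of $\theta$, so it lies in $\bV[G_\xi]$. Now use \ref{dist}
with $\kappa=\theta^+$.

In the fuzzy proper case the limit is $\lambda$--complete. By \cite[A.3.10,
A.3.8(2), A.3.1(2)]{RS777}, any name and any condition $p$ belong to a model
$N\prec\cH(\chi)$ of size $\lambda$, closed under short sequences, with an
$(N,\bbP_\gamma)$--generic condition above $p$. This gives $\lambda$--covering.
\end{proof}

This proves clause (1) of the Main Theorem. In the same way \ref{nnr} may be
combined with the properness theorems of \cite{RS655} and \cite{Ei}, which apply
to successor cardinals.

\begin{remark}
Neither condition in \ref{dist} can be omitted. For $\kappa=\aleph_1$, the
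iteration of Suslin trees from \cite{JJ} is proper and adds a real. For $\kappa=
\lambda^+$, split $\{\beta<\lambda^+:\cf(\beta)=\lambda\}$ into stationary sets
$S_n$ ($n<\omega$), and at step $n$ add a club disjoint from $S_n$ by initial
segments. It is well known that these iterands are $\lambda$--complete and
$\lambda$--distributive. The limit collapses $\lambda^+$, since the intersection
of the clubs has no point of cofinality $\lambda$.
\end{remark}

Clause (2) is a special case of the next theorem.

\begin{theorem}
\label{sacks}
Let $\bar\bbQ$ be a $\lambda$--support iteration with a
$({<}\lambda)$--distributive limit. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bbP_\gamma$ has the $\bar\mu$--Sacks property.
\item[(b)] $\bbP_\gamma$ is $\lambda$--bounding, and every iterand is forced to
have the $\bar\mu$--Sacks property.
\end{enumerate}
\end{theorem}

\begin{proof}
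It is enough to test both properties on functions into the ordinals, so (a)
implies (b). Assume (b). Note that the iterands are
$({<}\lambda)$--distributive, and that subsets of $\bV$ of size ${<}\lambda$ in
the extension belong to $\bV$.

Let $\dot f$ be a name for a function from $\lambda$ to $\bV$ and work in
$\bV[G]$. We choose sequences $\langle X^n_\delta,u^n_\delta:\delta<\lambda
\rangle\in\bV$, where $X^n_\delta\subseteq\bbP_\gamma$ and $u^n_\delta\subseteq
\gamma$ have size ${<}\lambda$ and increase with $n$. Let $u^0_\delta=
\emptyset$. By $\lambda$--bounding we may choose the sets $X^0_\delta$ so that
some member of $G\cap X^0_\delta$ decides $\dot f(\delta)$.

Suppose the $n$-th sequence is chosen. Let $u^n=\bigcup_\delta u^n_\delta$ and
fix an injection $\pi^n:u^n\longrightarrow\lambda\setminus\omega$ in $\bV$. For
$\xi\in u^n$ consider, in $\bV^{\bbP_\xi}$, the conditions $q\in\dot\bbQ_\xi$
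for which there is a sequence $\langle S_\delta:\delta<\lambda\rangle$ such that
\begin{itemize}
\item $S_\delta$ is a family of fewer than $\mu_\delta$ subsets of $X^n_\delta$,
\item $|S_\delta|\leq1$ for $\delta\leq\pi^n(\xi)$, and
\item $q$ forces that $\tr(X^n_\delta,\xi)\in S_\delta$ for all $\delta<
\lambda$.
\end{itemize}
These conditions are dense: apply the $\bar\mu$--Sacks property to $\delta
\mapsto\tr(X^n_\delta,\xi)$, and then decide this function up to $\pi^n(\xi)$.
Take $r\in G$ given by \ref{basic}(2) for these dense sets. In $\bV$ choose
$\bbP_\xi$--names $\dot S^n_{\xi,\delta}$ for the terms of a sequence as above
for $q=r(\xi)$, all of them naming $\emptyset$ if there is no such sequence.
Then
\[\tr(X^n_\delta,\xi)\in(\dot S^n_{\xi,\delta})^{G_\xi}\qquad\mbox{for all }
\xi\in u^n,\ \delta<\lambda.\]

For each $\delta$ pick sets $Z_\delta\subseteq\bbP_\gamma$ and $v_\delta
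\subseteq\gamma$ of size ${<}\lambda$ such that
\begin{itemize}
\item for $\xi\in u^n_\delta$, some member of $Z_\delta\cap G_\xi$ decides
$\dot S^n_{\xi,\delta}$, and
\item every $q\in X^n_\delta\setminus G$ fails at some member of $v_\delta$.
\end{itemize}
The second demand can be met by \ref{basic}(1). Each pair $(Z_\delta,v_\delta)$
is in $\bV$. Apply $\lambda$--bounding to $\delta\mapsto(Z_\delta,v_\delta)$,
discard the values which are not pairs of this kind of size ${<}\lambda$, and
take unions. This gives a sequence $\langle X^{n+1}_\delta,u^{n+1}_\delta:
\delta<\lambda\rangle\in\bV$ of sets of size ${<}\lambda$ with $X^n_\delta\cup
Z_\delta\subseteq X^{n+1}_\delta$ and $u^n_\delta\cup v_\delta\subseteq
u^{n+1}_\delta$.

The $\omega$--sequence of all the ground model objects chosen above belongs to
$\bV$. Put
\[w_\delta=\{\xi:(\exists n<\omega)(\xi\in u^n\ \&\ \pi^n(\xi)<\delta)\}.\]
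Then $w_\delta=\emptyset$ for $\delta\leq\omega$, and $|w_\delta|\leq|\delta|$
always. In $\bV$, apply \ref{count} for each $\delta$ to $X^n_\delta$,
$u^n_\delta$, $\dot S^n_{\xi,\delta}$ and $w_\delta$, with $\mu=2$ if $\delta
\leq\omega$ and $\mu=\mu_\delta$ otherwise. We get $\langle\cY_\delta:\delta<
\lambda\rangle\in\bV$ with $|\cY_\delta|<\mu_\delta$, and $G\cap\bigcup_n
X^n_\delta\in\cY_\delta$ for all $\delta$. Let $a_\delta$ consist of those $x$
for which there is $K\in\cY_\delta$ such that $x$ is the unique value given to
$\dot f(\delta)$ by members of $K$. Then $\langle a_\delta:\delta<\lambda\rangle
\in\bV$, $|a_\delta|<\mu_\delta$ and $\dot f^G(\delta)\in a_\delta$.
\end{proof}

\section{Preserving the bounding property}
In an extension by a strategically $({<}\lambda)$--complete forcing notion,
$\cU$ generates a proper normal filter. It consists of the supersets of diagonal
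intersections of (possibly new) sequences of members of $\cU$; see
\cite[A.1.2]{RS777} and \cite{RS860}. We call the members of this filter {\em
$\cU$--large}. When the next definition is used in such an extension, it refers
to the generated filter.

\begin{definition}[{\cite[Definition 3.1]{RS860}}]
\label{Bdef}
Let $\bbQ$ be strategically $({<}\lambda)$--complete and $p\in\bbQ$. The {\em
B--game for $p$\/} has $\lambda$ stages. At stage $\delta$, Generic plays a
sequence $\langle p^\delta_t:t<\varepsilon_\delta\rangle$ of conditions, where
$0<\varepsilon_\delta<\lambda$, and Antigeneric answers with conditions
$q^\delta_t\geq p^\delta_t$. Generic wins if some $p^*\geq p$ forces that the
set
\[\{\delta<\lambda:\mbox{ some }q^\delta_t\mbox{ belongs to the generic
filter}\}\]
is $\cU$--large. We say that $\bbQ$ is {\em reasonably B--bounding over $\cU$\/}
if Generic has a winning strategy for every $p$. It is {\em reasonably
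A--bounding\/} if this remains true when the displayed set is required to be all
of $\lambda$.
\end{definition}

A strategy witnessing the strong $\lambda$--bounding property of
\cite[A.2.4]{RS777} also witnesses A--bounding, because Generic's conditions at
the next stage extend Antigeneric's answers. So strongly $\lambda$--bounding
forcing notions, and in particular those with the strong $\bar\lambda$--Sacks
property, are B--bounding over every $\cU$.

The following lemma is essentially what the proof of \cite[Theorem 3.1]{RS860}
gives. We need the additional information that only the coordinates below
$\zeta$ matter for a $\bbP_\zeta$--name, so we include a proof. It replaces the
trees of conditions used there by an order on terms.

\begin{lemma}
\label{fusion}
Let $\bar\bbQ$ be a $\lambda$--support iteration, of length $\gamma>0$, of
forcing notions which are reasonably B--bounding over $\cU$. For $i<\lambda$ let
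$\zeta_i\leq\gamma$ and let $\dot\tau_i$ be a $\bbP_{\zeta_i}$--name for a
member of $\bV$. Then for every $p\in\bbP_\gamma$ there are $r\geq p$, a list
$\Dom(r)=\{\xi_j:j<\lambda\}$ (repetitions allowed), sets $a_\delta$ of size
${<}\lambda$, and $\bbP_{\xi+1}$--names $\dot Z_\xi$ for $\xi\in\Dom(r)$, such
that $r$ forces:
\begin{enumerate}
\item[(a)] $\dot Z_\xi$ is $\cU$--large in $\bV[G_{\xi+1}]$;
\item[(b)] if $i<\delta<\lambda$, and $\delta\in\dot Z_{\xi_j}$ for all
$j<\delta$ with $\xi_j<\zeta_i$, then $\dot\tau_i\in a_\delta$.
\end{enumerate}
Consequently, $\bbP_\gamma$ has $\lambda$--covering.
\end{lemma}

\begin{proof}
Fix for a moment $w\subseteq\gamma$ of size ${<}\lambda$ and, for $\xi\in w$,
$\bbP_\xi$--names $\dot\varepsilon_\xi$ for non-zero ordinals ${<}\lambda$. Let
$\dot\varepsilon_\xi=1$ for $\xi\notin w$. A {\em bundle\/} is a function $\bp$
with $w\subseteq\Dom(\bp)\in[\gamma]^{\leq\lambda}$ such that $\bp(\xi)$ is a
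$\bbP_\xi$--name for an $\dot\varepsilon_\xi$--sequence of members of
$\dot\bbQ_\xi$. Let $\bp\leq\bq$ mean that $\Dom(\bp)\subseteq\Dom(\bq)$ and,
for $\xi\in\Dom(\bp)$, the weakest condition of $\bbP_\xi$ forces that each term
of $\bq(\xi)$ is above the corresponding term of $\bp(\xi)$.

This order is strategically $({<}\lambda)$--complete. Indeed, from the round in
which $\xi$ enters the domain, Complete applies a name for her strategy in
$\dot\bbQ_\xi$ to each term at $\xi$. At limit rounds there are names for upper
bounds of all the terms.

For $t\in{}^w\lambda$ define $\bp[t]\in\bbP_\gamma$, with domain $\Dom(\bp)$, as
follows. Its value at $\xi$ names the $t(\xi)$-th term of $\bp(\xi)$ if $\xi\in
w$ and $t(\xi)<\dot\varepsilon_\xi$, and the $0$-th term otherwise. Clearly
$\bp\leq\bq$ implies $\bp[t]\leq\bq[t]$.

\begin{claim}
\label{one}
If $\bp$ is a bundle, $t\in{}^w\lambda$, and $\dot\sigma$ is a
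$\bbP_\zeta$--name for a member of $\bV$, then there is $\bq\geq\bp$ such that
$\bq[t]\rest\zeta$ decides $\dot\sigma$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $s\in\bbP_\zeta$ be above $\bp[t]\rest\zeta$ and decide $\dot\sigma$. Adding
weakest conditions to $\bp$, assume $\Dom(s)\subseteq\Dom(\bp)$. For $\xi\in
\Dom(s)$, let $\bq(\xi)$ name the sequence $\bp(\xi)$ with the term selected by
$t$ replaced by $s(\xi)$ if $s(\xi)$ is above that term, and unchanged
otherwise. Elsewhere let $\bq(\xi)=\bp(\xi)$. If $\bq[t]\rest\zeta\in G$ then,
by induction on $\xi$ and \ref{basic}(1), we have $s\rest\xi\in G$, the
replacement at $\xi$ takes place, and $s$ holds at $\xi$. So $s\in G$.
\end{proof}

Say that $G$ {\em meets $\bq$ below $\zeta$\/} if for every $\xi\in\Dom(\bq)\cap
\zeta$ some term of $\bq(\xi)^{G_\xi}$ belongs to $G(\xi)$.

\begin{claim}
\label{two}
For every bundle $\bp$ and $\delta<\lambda$ there are $\bq\geq\bp$ and a set $a$
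of size ${<}\lambda$ such that, whenever $i<\delta$ and a generic $G$ meets
$\bq$ below $\zeta_i$, we have $\dot\tau_i^G\in a$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\nu=(|w|+\aleph_0)^+$. Choose increasing sequences of bundles $\bp_k\geq
\bp$ and of ordinals $0<e_k<\lambda$, for $k<\nu$, so that for every $t\in
{}^we_k$:
\begin{itemize}
\item for $\xi\in w$, $\bp_{k+1}[t]\rest\xi$ decides $\dot\varepsilon_\xi$, with
a value at most $e_{k+1}$;
\item for $i<\delta$, $\bp_{k+1}[t]\rest\zeta_i$ decides $\dot\tau_i$.
\end{itemize}
As $\lambda$ is inaccessible, this takes fewer than $\lambda$ applications of
\ref{one} in all. We make them as Incomplete's moves in a single play against
Complete's strategy, so there is an upper bound $\bq$. Let $a$ be the set of the
values obtained for the names $\dot\tau_i$.

Suppose $G$ meets $\bq$ below $\zeta=\zeta_i$. For $\xi\in w\cap\zeta$ let
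$t(\xi)<\dot\varepsilon_\xi^G$ be the index of a term of $\bq(\xi)^{G_\xi}$
lying in $G(\xi)$. For $\rho\leq\zeta$ let $t_\rho\in{}^w\lambda$ be $t\rest
\rho$ extended by zeros. Then $t_\rho\in\bV$, and $\bq[t_\rho]\rest\rho\in G$ by
\ref{basic}(1). By induction on $\xi\in w\cap\zeta$ we get $t(\xi)<\sup_ke_k$:
since $\cf(\nu)>|w|$, the inductive hypothesis gives $t_\xi\in{}^we_k$ for some
$k$, and so $\dot\varepsilon_\xi^G\leq e_{k+1}$. Hence also $t_\zeta\in{}^we_k$
for some $k$, and $\dot\tau_i^G\in a$.
\end{proof}

By recursion on $\delta<\lambda$ we now choose bundles $\bp_\delta\leq
\bq_\delta$ with $w=w_\delta=\{\xi_j:j<\delta\}$, a set $a_\delta$, and an
ordinal $\xi_\delta\in\Dom(\bq_\delta)$. A standard bookkeeping ensures that
$\{\xi_j:j<\lambda\}=\bigcup_\delta\Dom(\bq_\delta)$. The domain of
$\bp_\delta$ is $\{0\}\cup\Dom(p)\cup\bigcup_{\alpha<\delta}\Dom(\bq_\alpha)$,
and its values are as follows. All plays are named plays, forced to be legal by
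the weakest condition.
\begin{itemize}
\item Let $\xi\notin w_\delta$. The single terms of the earlier $\bq_\alpha(
\xi)$ are Incomplete's moves in a play of the completeness game of
$\dot\bbQ_\xi$ above $p(\xi)$, in which Complete follows a fixed winning
strategy. The single term of $\bp_\delta(\xi)$ is an upper bound of this play
and of $p(\xi)$.
\item Let $\xi\in w_\delta$, and let $j$ be least with $\xi=\xi_j$. We run the
B--game for the single term of $\bq_j(\xi)$, with Generic following a fixed
winning strategy. At stages $\alpha\leq j$ Antigeneric copies her moves, and at
stages $\alpha>j$ the two moves are $\bp_\alpha(\xi)$ and $\bq_\alpha(\xi)$.
Thus her move at stage $\delta$ defines $\bp_\delta(\xi)$ and its length
$\dot\varepsilon_\xi$.
\end{itemize}
Then $\bq_\delta$ and $a_\delta$ are given by \ref{two} for $\bp_\delta$ and
$\delta$.

In the end, for $\xi\in\{\xi_j:j<\lambda\}$ let $r(\xi)$ name a condition
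witnessing that Generic won the play at $\xi$, and let $\dot Z_\xi$ name the set
of stages of that play at which one of Antigeneric's answers is in $G(\xi)$.
Then $r\geq p$ and (a) holds. If $\xi\in\Dom(\bq_\delta)\setminus w_\delta$,
then $r(\xi)$ is forced to be above the single term of $\bq_\delta(\xi)$. So if
$r\in G$ and $i,\delta$ are as in (b), then $G$ meets $\bq_\delta$ below
$\zeta_i$, and $\dot\tau_i^G\in a_\delta$.

Finally, the diagonal intersection of $\langle\dot Z_{\xi_j}^G:j<\lambda\rangle$
is $\cU$--large, hence unbounded. So $r$ forces that all $\dot\tau_i$ belong to
$\bigcup_\delta a_\delta$, and $\lambda$--covering follows.
\end{proof}

\begin{theorem}
\label{bound}
Let $\bar\bbQ$ be a $\lambda$--support iteration of forcing notions which are
reasonably B--bounding over $\cU$.
\begin{enumerate}
\item If all iterands are $\lambda$--bounding, then so is $\bbP_\gamma$.
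\item If all iterands have the $\bar\mu$--Sacks property, then so does
$\bbP_\gamma$.
\item If no iterand adds a subset of $\lambda$, then $\bbP_\gamma$ is
$\lambda$--distributive.
\end{enumerate}
\end{theorem}

\begin{proof}
Clause (2) follows from (1) and \ref{sacks}, and (3) follows from \ref{fusion}
and \ref{nnr}. We prove (1) by induction on $\gamma$. Let $\dot f$ be a name for
a function from $\lambda$ to the ordinals, and work in $\bV[G]$ with $f=\dot
f^G$.

If $\gamma=\xi+1$, then there is a sequence $\langle a_\delta:\delta<\lambda
\rangle\in\bV[G_\xi]$ of sets of ordinals of size ${<}\lambda$ with $f(\delta)
\in a_\delta$. Each $a_\delta$ is in $\bV$, so it suffices to apply the
inductive hypothesis to $\delta\mapsto a_\delta$ and take unions.

Let $\gamma$ be a limit ordinal. First note that if $\xi<\gamma$, then every
$\cU$--large set of $\bV[G_{\xi+1}]$ includes a member of $\cU$. Indeed, it
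includes the diagonal intersection of a sequence of sets $Y_\alpha\in\cU$. By
the inductive hypothesis there is $\langle b_\alpha:\alpha<\lambda\rangle\in\bV$
with $Y_\alpha\in b_\alpha\in[\cU]^{<\lambda}$, and the diagonal intersection of
the sets $\bigcap b_\alpha$ is as required.

We apply \ref{fusion} $\omega$ times. Let $\zeta^0_i=\gamma$ and $\dot\tau^0_i=
\dot f\rest i$. Suppose that $\langle\zeta^n_i,\dot\tau^n_i:i<\lambda\rangle\in
\bV$ is given. By density there is a condition in $G$ as in \ref{fusion}. Let
$u^n=\{\xi^n_j:j<\lambda\}$, $a^n_\delta$ and $\dot Z^n_\xi$ be the objects
which come with it. Each $(\dot Z^n_\xi)^G$ includes a member of $\cU$. By
$\lambda$--covering, these members may be taken from a subfamily of $\cU$ of
size at most $\lambda$ lying in $\bV$. Let $E^n\in\cU$ be a diagonal
intersection of that subfamily. For $\xi\in u^n$ let $\beta^n_\xi<\lambda$ be
the least ordinal such that
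\[E^n\setminus\beta^n_\xi\subseteq(\dot Z^n_\xi)^G.\]

This definition (with the value $0$ when there is no such ordinal) gives a
sequence in $\bV$ of $\bbP_{\xi+1}$--names for the ordinals $\beta^n_\xi$. By
\ref{basic}(2) there is $r\in G$ such that each $r(\xi)^{G_\xi}$ decides the
corresponding name. So there is a sequence $\langle\dot\sigma^n_\xi:\xi\in u^n
\rangle\in\bV$ in which $\dot\sigma^n_\xi$ is a {\em $\bbP_\xi$--name\/} for an
ordinal, with value $\beta^n_\xi$ under $G$. For $i<\lambda$ and $\xi=\xi^n_i$
put $\zeta^{n+1}_i=\xi$ and $\dot\tau^{n+1}_i=\dot\sigma^n_\xi$. This completes
step $n$, and \ref{fusion}(b) gives
\begin{enumerate}
\item[$(*)_n$] if $i<\delta\in E^n$, and $\beta^n_\xi\leq\delta$ for all $\xi\in
\{\xi^n_j:j<\delta\}\cap\zeta^n_i$, then $(\dot\tau^n_i)^G\in a^n_\delta$.
\end{enumerate}

The sequence $\big\langle\langle\xi^n_j:j<\lambda\rangle,\langle a^n_\delta:
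\delta<\lambda\rangle,E^n:n<\omega\big\rangle$ belongs to $\bV$. Working in
$\bV$, define $B:\bigcup_nu^n\longrightarrow\lambda$ by recursion on the
ordinals $\xi$ in its domain. For each $n$ with $\xi\in u^n$, let $i$ be least
with $\xi=\xi^n_i$, and let $\delta(n,\xi)$ be the least $\delta\in E^{n+1}$
above $i$ such that
\[B(\xi')\leq\delta\quad\mbox{ for all }\xi'\in\{\xi^{n+1}_j:j<\delta\}\cap
\xi.\]
The displayed condition holds for a club of $\delta$, so $\delta(n,\xi)$ exists.
Put
\[B(\xi)=\sup\bigcup\{a^{n+1}_{\delta(n,\xi)}\cap\lambda:n<\omega,\ \xi\in
u^n\}<\lambda.\]

We claim that $\beta^n_\xi\leq B(\xi)$ whenever $\xi\in u^n$. This is proved by
induction on $\xi$, for all $n$ simultaneously. The inductive hypothesis shows
that $(*)_{n+1}$ applies to $i$ and $\delta(n,\xi)$ as above, because
$\zeta^{n+1}_i=\xi$. Hence $\beta^n_\xi=(\dot\tau^{n+1}_i)^G\in
a^{n+1}_{\delta(n,\xi)}$, as needed.

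The set $E=\{\delta\in E^0:(\forall j<\delta)(B(\xi^0_j)\leq\delta)\}$ is
unbounded and belongs to $\bV$. By $(*)_0$ we have $f\rest i\in a^0_\delta$
whenever $i<\delta\in E$. So $f(\alpha)$ is the value at $\alpha$ of one of the
functions in $a^0_\delta$, where $\delta=\min(E\setminus(\alpha+2))$. This gives
the required sequence in $\bV$.
\end{proof}

\PART{B}{Examples}

\section{Uniformization without new $\lambda$--reals}
In this section $S\subseteq\lambda$ is stationary and $\cU$ is the filter
generated by $S$ and the clubs. Let $S^{\lambda^+}_\lambda=\{\beta<\lambda^+:
\cf(\beta)=\lambda\}$. We use the familiar forcing which uniformizes by initial
segments.

\begin{definition}
A {\em colouring\/} is a sequence $\bar c=\langle\eta_\beta,c_\beta:\beta\in
S^{\lambda^+}_\lambda\rangle$, where $\eta_\beta:\lambda\longrightarrow\beta$ is
increasing, continuous and cofinal, and $c_\beta\in{}^\lambda\lambda$. It is
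{\em bounded on $S$\/} if there is $b\in{}^\lambda\lambda$ with $c_\beta(\delta)
\leq b(\delta)$ for all $\beta$ and all $\delta\in S$.

For $\alpha\leq\lambda^+$, a function $h:\alpha\longrightarrow\lambda$ {\em
uniformizes\/} $\bar c$ if for every $\beta\leq\alpha$ in $S^{\lambda^+}_\lambda$
we have $h(\eta_\beta(\delta))=c_\beta(\delta)$ for a club of $\delta$. The
forcing notion $\bbU(\bar c)$ consists of these functions with $\alpha<
\lambda^+$, ordered by inclusion.
\end{definition}

\begin{proposition}
\label{unif}
\begin{enumerate}
\item $\bbU(\bar c)$ is $\lambda$--complete and $\lambda$--distributive, and it
adds a function on $\lambda^+$ which uniformizes $\bar c$.
\item If $\bar c$ is bounded on $S$, then $\bbU(\bar c)$ is reasonably
B--bounding over $\cU$.
\item If $\lambda\setminus S$ is stationary and $\diamondsuit(S^{\lambda^+}_
\lambda)$ holds, then for some $\bar c$ bounded on $S$ the forcing notion
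$\bbU(\bar c)$ is not reasonably A--bounding, and hence not strongly
$\lambda$--bounding.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Unions of short chains of conditions are conditions, and so is $h\conc
\langle i\rangle$ for a condition $h$ and $i<\lambda$. By induction on $\alpha<
\lambda^+$, every condition $h$ with $\Dom(h)\leq\alpha$ has an extension with
domain $\alpha$. The only non-trivial case is $\cf(\alpha)=\lambda$. There we
take the union of a continuous chain of conditions $h_\delta\supseteq h$, for
all large enough $\delta<\lambda$, with $\Dom(h_\delta)=\eta_\alpha(\delta)$ and
$h_{\delta+1}\supseteq h_\delta\conc\langle c_\alpha(\delta)\rangle$.

Let $N\prec\cH(\chi)$ have size $\lambda$, be closed under short sequences, and
contain $\bar c$ and a condition $p$. Then $\beta=N\cap\lambda^+\in
S^{\lambda^+}_\lambda$. Consider a continuous chain $\langle h_\delta:\delta<
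\lambda\rangle$ of conditions from $N$ such that
\begin{enumerate}
\item[$(\dagger)$] $h_0=p$,\quad $h_{\delta+1}\supseteq h_\delta\conc\langle
c_\beta(\delta)\rangle$\quad and\quad $\Dom(h_{\delta+1})\geq\eta_\beta(\delta)$.
\end{enumerate}
We have $\Dom(h_\delta)=\eta_\beta(\delta)$ for a club of $\delta$, so the union
of the chain is a condition. We may put $h_{\delta+1}$ into any prescribed open
dense set from $N$, which proves $\lambda$--distributivity.

(2)\quad Let $b$ bound $\bar c$ on $S$. Generic builds aside an increasing
continuous chain of models $N_\delta\prec\cH(\chi)$ of size ${<}\lambda$, with
$p,\bar c\in N_0$. At stage $\delta$ she plays all $h\conc\langle i\rangle$,
where $i\leq b(\delta)$ and $h$ is a condition which is a union of conditions
from $N_\delta$. She puts into $N_{\delta+1}$ the ordinal $\delta$, all subsets
of $N_\delta$ and all answers of Antigeneric.

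After the play, $N=\bigcup_\delta N_\delta$ is as in (1). Build a chain
satisfying $(\dagger)$ such that $h_{\delta+1}$ extends the answer to $h_\delta
\conc\langle c_\beta(\delta)\rangle$ whenever this condition was played at stage
$\delta$. For a club of limit $\delta$ we have $\{h_\alpha:\alpha<\delta\}
\subseteq N_\delta$, and if such a $\delta$ is in $S$, then that condition was
played. So the union of the chain witnesses that Generic wins.

(3)\quad Fix the functions $\eta_\beta$. Since $(\lambda^+)^{<\lambda}=
\lambda^+$, the diamond gives functions $F_\beta:{}^{<\lambda}\beta
\longrightarrow\lambda$, for $\beta\in S^{\lambda^+}_\lambda$, such that every
$F:{}^{<\lambda}(\lambda^+)\longrightarrow\lambda$ extends one of them. Let
$c_\beta(\delta)=0$ for $\delta\in S$, and $c_\beta(\delta)=F_\beta(\eta_\beta
\rest(\delta+1))$ for $\delta\notin S$.

Suppose Generic has a strategy witnessing A--bounding for the empty condition.
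Given ordinals $\alpha_\delta<\lambda^+$, let Antigeneric answer each condition
at stage $\delta$ by its first extension (in a fixed well ordering) defined at
$\alpha_\delta$. Let $F(\langle\alpha_j:j\leq\delta\rangle)<\lambda$ be a strict
bound on the values of these answers at $\alpha_\delta$. Choose $\beta$ with
$F_\beta\subseteq F$, and take $\alpha_\delta=\eta_\beta(\delta)$. Let $h$
witness that Generic wins this play; we may assume $\Dom(h)\geq\beta$. At every
stage $h$ is compatible with an answer, so $h(\eta_\beta(\delta))<c_\beta(
\delta)$ for all $\delta\notin S$. This is impossible, as $\lambda\setminus S$
is stationary.
\end{proof}

Thus forcing notions as in \ref{unif}(3) may be interleaved with any forcing
notions having the strong $\bar\lambda$--Sacks property, and by \ref{bound}(2)
the limit has the $\bar\lambda$--Sacks property. Such iterations are not covered
by \cite[A.2.3, A.2.6]{RS777}.

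In \cite[B.4.4]{RS777}, colourings with a constant bound on the colours are
uniformized in a model of $2^\lambda=\lambda^{++}$. We can keep $2^\lambda=
\lambda^+$ and allow more colours. Uniformization results compatible with GCH go
back to Shelah \cite{Sh186}, \cite{Sh587}; here no special argument for the
distributivity of the iteration is needed.

\begin{corollary}
Assume $2^\lambda=\lambda^+$ and $2^{\lambda^+}=\lambda^{++}$. There is a
$\lambda$--complete, $\lambda$--distributive, $\lambda^{++}$--cc forcing notion
which forces that $2^\lambda=\lambda^+$ and that every colouring bounded on $S$
is uniformized by a function on $\lambda^+$.
\end{corollary}

\begin{proof}
Consider a $\lambda$--support iteration, of length at most $\lambda^{++}$, of
forcing notions $\bbU(\bar c)$ with $\bar c$ bounded on $S$. It is
$\lambda$--complete, and it is $\lambda$--distributive by \ref{unif} and
\ref{bound}(3). In particular the conditions of the iterands belong to $\bV$.

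Call $r$ {\em flat\/} if there is a function $f\in\bV$ such that $r\rest\xi$
forces $r(\xi)=f(\xi)$ for all $\xi\in\Dom(r)$. Flat conditions are dense:
choose $r_{n+1}\geq r_n$ deciding $\langle r_n(\xi):\xi\in\Dom(r_n)\rangle$, and
take coordinatewise unions. Two flat conditions are compatible if their
functions agree on the common domain, and equivalent if the functions are equal.
As $(\lambda^+)^\lambda=\lambda^+$, the $\Delta$--system lemma gives the
$\lambda^{++}$--cc, and there is a dense set of size at most $\lambda^{++}$.
Hence there are at most $\lambda^{++}$ canonical names for colourings, and in an
iteration of length $\lambda^{++}$ each of them is a name at an earlier stage.
The usual bookkeeping takes care of all of them.
\end{proof}

\section{A Cohen real from iterands with the Sacks property}
We show that \ref{bound}(1,2) fail for fuzzy proper iterands. The forcing
notions below are perfect set forcings in the style of Kanamori \cite{Ka},
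restricted by an ideal in the spirit of Grigorieff \cite{Gr}. We write
$A\subseteq^*A'$ if $A\setminus A'$ is bounded in $\lambda$.

\begin{definition}
An ideal $\cI$ on $\lambda$ containing the bounded sets is {\em rich\/} if
\begin{enumerate}
\item[(R1)] any $\lambda$ members of $\cI$ have a common $\subseteq^*$--upper
bound in $\cI$, and
\item[(R2)] for every $g\in{}^\lambda\lambda$ there is $A\in\cI$ such that
$[\alpha,g(\alpha))\subseteq A$ for unboundedly many $\alpha<\lambda$.
\end{enumerate}
\end{definition}

By (R1), a rich ideal is closed under unions of fewer than $\lambda$ sets.

\begin{proposition}
\label{ideals}
If $2^\lambda=\lambda^+$, then there are rich ideals $\cI_n$ (for $n<\omega$)
such that $\bigcap_nA_n$ is bounded whenever $A_n\in\cI_n$ for all $n$. Each of
them generates a rich ideal in every $\lambda$--bounding
$({<}\lambda)$--distributive extension.
\end{proposition}

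\begin{proof}
A {\em bracket\/} is an interval $[\alpha,\beta]$, where $\alpha<\beta<\lambda$,
together with a label $n<\omega$. A {\em nest\/} is a set $B$ of brackets such
that
\begin{itemize}
\item if two distinct members of $B$ intersect, then one of them lies strictly
between the endpoints of the other, and
\item some club is disjoint from all members of $B$.
\end{itemize}
An ordinal lies in only finitely many members of a nest. Otherwise these would
contain a strictly monotone $\omega$--sequence of intervals, and either the left
or the right endpoints would decrease. So if $A_n(B)$ is the union of the
members of $B$ with label $n$, then $\bigcap_nA_n(B)=\emptyset$.

Write $B\leq^*B'$ if all members of $B\setminus B'$ lie below some ordinal
${<}\lambda$. Let ${}^\lambda\lambda=\{g_i:i<\lambda^+\}$. We construct a
$\leq^*$--increasing sequence of nests $B_i$, for $i<\lambda^+$, starting with
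$B_0=\emptyset$.

Given $B_i$, let $\langle e_j:j<\lambda\rangle$ enumerate a club which is
disjoint from all members of $B_i$ and satisfies $g_i(e_j)<e_{j+1}$. To obtain
$B_{i+1}$, add the interval
\[[e_{\omega\cdot k+2n+1},\ e_{\omega\cdot k+2n+2}]\]
with label $n$, for all $k<\lambda$ and $n<\omega$. The new brackets are
pairwise disjoint. An old bracket contains no endpoint of a new one, so it is
either disjoint from it or strictly inside. The club $\{e_{\omega\cdot k}:k<
\lambda\}$ avoids all the brackets.

For a limit $i$, let $\langle i_k:k<\cf(i)\rangle$ be increasing and cofinal in
$i$. Choose $\varepsilon_k\in(k,\lambda)$ such that for all $l<k$ the members of
$B_{i_l}\setminus B_{i_k}$ lie below $\varepsilon_k$. Let $B_i$ be the union
over $k$ of the sets of members of $B_{i_k}$ with left endpoint at least
$\varepsilon_k$. If brackets contributed by $l\leq k$ intersect, then the first
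of them reaches $\varepsilon_k$, so both belong to $B_{i_k}$. For a club of
$\delta$, no member of any $B_{i_k}$ with $k<\delta$ contains $\delta$, and the
brackets contributed by $k\geq\delta$ begin above $\delta$. So $B_i$ is a nest.
Also $B_{i_k}\leq^*B_i$, since the members of a nest which begin below a given
ordinal are bounded.

Let $\cI_n=\{A\subseteq\lambda:(\exists i<\lambda^+)(A\subseteq^*A_n(B_i))\}$.
The sets $A_n(B_i)$ are $\subseteq^*$--increasing in $i$, which gives (R1), and
the successor step gives (R2). If $A_n\in\cI_n$ for all $n$, then there are $i$
and $\varepsilon<\lambda$ with $A_n\setminus\varepsilon\subseteq A_n(B_i)$ for
all $n$, so $\bigcap_nA_n\subseteq\varepsilon$. A $\lambda$--bounding extension
preserves $\lambda^+$, and its functions in ${}^\lambda\lambda$ are bounded by
old ones. So (R1) and (R2) hold there for the generated ideals.
\end{proof}

Let $H(\alpha)=(|\alpha|+\aleph_0)^+$. The parity of an ordinal, and its residue
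modulo $4$, are those of its finite part.

\begin{definition}
\begin{enumerate}
\item A {\em club tree\/} is a non-empty set $T\subseteq\bigcup_{\beta<\lambda}
\prod_{\alpha<\beta}H(\alpha)$, closed under initial segments and unions of
short chains, for which there is a club $C(T)\subseteq\lambda$ with the
following property. If $t\in T$ has length $\delta\in C(T)$, then $t\conc\langle
i\rangle\in T$ for all $i<H(\delta)$, and every other node has exactly one
immediate successor in $T$.

The {\em root\/} of $T$ is its node of length $\min C(T)$. For $s\in T$,
$T^{[s]}$ is the set of nodes of $T$ comparable with $s$.
\item Let $t\in T$ have length $\delta\in C(T)$, let $\delta'$ be the next
member of $C(T)$, and let $A\subseteq\lambda$. An ordinal $i<H(\delta)$ is {\em
$A$--quiet at $t$\/} if the unique node of length $\delta'$ extending $t\conc
\langle i\rangle$ has odd values on $(\delta,\delta')\setminus A$. The set $A$
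is a {\em witness\/} for $T$ if, at every such $t$, all but fewer than
$H(\delta)$ of the ordinals $i<H(\delta)$ are $A$--quiet.
\item For a rich ideal $\cI$, the forcing notion $\bbQ(\cI)$ consists of the
club trees which have a witness in $\cI$, ordered by reverse inclusion.
\end{enumerate}
\end{definition}

Supersets of witnesses are witnesses. If $A$ is a witness for $T$ and $s\in T$,
then $A\setminus\lh(s)$ is a witness for $T^{[s]}$.

\begin{proposition}
\label{closed}
Let $k<\lambda$ be a limit ordinal, let $\langle T_j:j<k\rangle$ be a
$\subseteq$--decreasing sequence of club trees, and let $T=\bigcap_jT_j$. Then
$T$ is a club tree and $C(T)=\bigcap_jC(T_j)$. If $A$ is a witness for all $T_j$
and $k<H(\min C(T))$, then $A$ is a witness for $T$. Moreover, $\bbQ(\cI)$ is
$\lambda$--complete, with intersections as least upper bounds.
\end{proposition}

\begin{proof}
The clubs $C(T_j)$ decrease. If $t\in T$ has a unique immediate successor in
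some $T_j$, then this successor lies in all the later trees. This gives the
first assertion. If $\delta\in C(T)$, then the next member of $C(T)$ is the
supremum of the next members of the clubs $C(T_j)$. So an ordinal which is
$A$--quiet at $t$ in all $T_j$ is $A$--quiet at $t$ in $T$. As $H(\delta)$ is
regular, the demand on a witness holds at all levels $\delta\in C(T)$ with $k<
H(\delta)$. Finally, if $A_j\in\cI$ is a witness for $T_j$ and $\varepsilon=
\min(C(T)\setminus k)$, then $\varepsilon\cup\bigcup_jA_j\in\cI$ is a witness
for $T$.
\end{proof}

\begin{lemma}
\label{tree}
Let $\cI$ be rich. Let $N\prec\cH(\chi)$ have size $\lambda$, be closed under
short sequences and contain $\cI$. Suppose that $p\in\bbQ(\cI)\cap N$, that
$\cO_\xi\in N$ (for $\xi<\lambda$) are open dense subsets of $\bbQ(\cI)$, and
that $q_\delta\in\bbQ(\cI)\cap N$ is given for some ordinals $\delta<\lambda$.
Then there are $r\geq p$, with $C(r)$ enumerated increasingly as $\langle
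\delta_j:j<\lambda\rangle$, and conditions $T_t\in N$ such that for every $t\in
r$ of length $\delta=\delta_j$:
\begin{enumerate}
\item[(a)] $t$ is the root of $T_t$, $r^{[t]}\subseteq T_t$, and $T_t\in\cO_\xi$
for all $\xi<\delta$;
\item[(b)] if $j$ is a limit ordinal, then $T_t=\bigcap_{k<j}T_{t\rest
\delta_k}$;
\item[(c)] if $q_\delta$ is given and $q_\delta\subseteq T_t$, then $r^{[t\conc
\langle i\rangle]}\subseteq q_\delta$ for some $i<H(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) choose a $\subseteq^*$--upper bound $A_0\in\cI$ of $\cI\cap N$. Call a
condition $T\in N$ {\em fine at $\varepsilon$\/} if its root has length
$\varepsilon$, $A_0$ is a witness for it, and $T\in\cO_\xi$ for all $\xi<
\varepsilon$.

Every $T\in\bbQ(\cI)\cap N$ has an extension fine at $\varepsilon$ for a club of
$\varepsilon$. To see this, build a continuous increasing chain of conditions
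$T^\beta\in N$, for $\beta<\lambda$, starting with $T^0=T$. To get $T^{\beta+1}$,
extend $T^\beta$ into $\cO_\beta$ inside $N$, choose a witness $A'\in\cI\cap N$,
and lengthen the root beyond $\beta$ and beyond $A'\setminus A_0$. By
\ref{closed}, $A_0$ is a witness for all $T^\beta$ with $\beta>0$. If a limit
ordinal $\varepsilon$ is closed under $\beta\mapsto\min C(T^\beta)$, then
$T^\varepsilon$ is fine at $\varepsilon$.

Let $\bbQ(\cI)\cap N=\{R_e:e<\lambda\}$. As $\lambda$ is inaccessible, for each
$\alpha<\lambda$ there is $g(\alpha)>\alpha$ such that $R_e^{[s]}$ has an
extension fine at $g(\alpha)$ whenever $e<\alpha$ and $s\in R_e$ has length
$\alpha$. By (R2) there is $A\in\cI$ including $A_0$ and unboundedly many of the
intervals $[\alpha,g(\alpha))$.

We choose $\delta_j$, sets $L_j$ of sequences of length $\delta_j$ and, for
$t\in L_j$, conditions $T_t$ with root $t$ which are fine at $\delta_j$. We
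begin with a single extension of $p$ which is fine at some $\delta_0\geq\omega$.
For a limit $j$ let $\delta_j=\sup_{k<j}\delta_k$, let $L_j$ consist of all $t$
of length $\delta_j$ with $t\rest\delta_k\in L_k$ for $k<j$, and define $T_t$ by
(b). It is fine at $\delta_j$ by \ref{closed}, since $j\leq\delta_j$.

For the successor step let $\delta=\delta_j$. For $t\in L_j$ and $i<H(\delta)$
let $T_{t,i}=T_t^{[t\conc\langle i\rangle]}$, with one exception. If $q_\delta
\subseteq T_t$, choose one $i$ with $t\conc\langle i\rangle\in q_\delta$, call
it {\em special\/} for $t$, and let $T_{t,i}=q_\delta^{[t\conc\langle i
\rangle]}$. Pick $\alpha>\delta$ such that all $T_{t,i}$ are among $\{R_e:e<
\alpha\}$ and $[\alpha,g(\alpha))\subseteq A$, and put $\delta_{j+1}=g(\alpha)$.

Choose nodes $s_{t,i}\in T_{t,i}$ of length $\alpha$. If $i$ is $A_0$--quiet at
$t$ in $T_t$ and is not special, let $s_{t,i}$ have odd values on $(\delta,
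\alpha)\setminus A_0$. This is achieved by taking an odd $A_0$--quiet ordinal at
each later splitting node. Extend $T_{t,i}^{[s_{t,i}]}$ to a condition fine at
$\delta_{j+1}$, put its root $t'$ into $L_{j+1}$, and call this condition
$T_{t'}$.

Let $r$ be the set of initial segments of members of $\bigcup_jL_j$. It is a
club tree with $C(r)=\{\delta_j:j<\lambda\}$. An ordinal which is $A_0$--quiet
at $t$ in $T_t$ and is not special is $A$--quiet at $t$ in $r$. So $A$ is a
witness for $r$. Clauses (a)--(c) hold by the construction.
\end{proof}

We recall what strong fuzzy properness \cite[A.3.4, A.3.6(2)]{RS777} demands of
a $\lambda$--complete forcing notion $\bbQ$ when the trivial base from the proof
of \cite[A.3.9]{RS777} is used. We are given a normal filter $D$, a set $S
\subseteq\lambda\setminus\{0\}$ containing all successor ordinals, a model $N$
and a condition $p$ as in \ref{tree}, and a list $\langle\cO_\xi:\xi<\lambda
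\rangle$ of all open dense sets from $N$. For each limit $\delta\in S$ we are
also given a $\delta$--sequence $\bar p^\delta$ (the guess of the diamond) and
$q_\delta\in\bbQ\cap N$ (the candidate). Call $\delta$ {\em active\/} if $\bar
p^\delta$ is an increasing sequence in $\bbQ\cap N$ which meets $\cO_\xi$ for
all $\xi<\delta$. For active $\delta$, the condition $q_\delta$ is an upper
bound of $\bar p^\delta$.

We have to find $r\geq p$ for which Generic wins the following game. The players
choose an increasing sequence of conditions $r_i\geq r$ and sets $C_i\in D$, for
$i<\lambda$, with Generic moving exactly when $i\in S$. She wins if
\begin{enumerate}
\item[$(\alpha)$] for every $\xi$, some $r_i$ is above a member of $\cO_\xi\cap
N$, and
\item[$(\beta)$] $q_\delta\leq r_\delta$ whenever $\delta\in\bigcap_{i<\delta}
C_i$ is active and each term of $\bar p^\delta$ is below some $r_i$ with $i<
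\delta$.
\end{enumerate}

\begin{proposition}
\label{good}
If $\cI$ is rich, then $\bbQ(\cI)$ has the $\bar\mu$--Sacks property for every
$\bar\mu$ as in \ref{context}, and it is strongly fuzzy proper, with the trivial
base, for every normal filter $D$.
\end{proposition}

\begin{proof}
Let $\dot f$ name a function from $\lambda$ to $\bV$. Apply \ref{tree} to a
model containing $\dot f$ and $p$, with $\cO_\xi$ the set of conditions deciding
$\dot f(\xi)$. Then $r$ decides $\dot f(\xi)$ for $\xi<\delta_0$. If $\delta_j
\leq\xi<\delta_{j+1}$, then $\dot f(\xi)$ is decided by each $r^{[t]}$ with
$\lh(t)=\delta_{j+1}$, and these conditions are predense above $r$. Such a node
$t$ is determined by $t\rest(\delta_j+1)$, so their number is at most
$2^{|\delta_j|}\leq2^{|\xi|}<\mu_\xi$. This proves the Sacks property.

For fuzzy properness apply \ref{tree} to the given objects. Let $E$ be a club of
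limit ordinals $\delta$ such that $\delta_\delta=\delta$ and, for every
splitting node $t$ of $r$ shorter than $\delta$, the open dense set
\[\{q:q\geq T_t\mbox{ or $q$ is incompatible with }T_t\}\]
is among $\{\cO_\xi:\xi<\delta\}$. At a stage $i\in S$ Generic forms $R_i=
\bigcap_{j<i}r_j$. If $i$ is a limit ordinal and $q_i$ is compatible with $R_i$,
she passes to a common extension. Then she lengthens the root beyond
$\delta_{i+1}$, and plays the result as $r_i$, together with $C_i=E\cap C(r_i)$.

Clause $(\alpha)$ follows from \ref{tree}(a). Let $\delta$ be as in $(\beta)$.
For every successor $i<\delta$ we have $\delta\in C(r_i)$, and the root of $r_i$
is longer than $i$. Hence the root $t$ of $R_\delta$ has length $\delta=
\delta_\delta$. Let $k<\delta$. The condition $R_\delta$ is above $T_{t\rest
\delta_k}$ and above all terms of $\bar p^\delta$. As $\delta\in E$ is active,
some term of $\bar p^\delta$ is therefore above $T_{t\rest\delta_k}$. Thus
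$q_\delta\subseteq T_t$ by \ref{tree}(b). By \ref{tree}(c), some $R_\delta^{[t
\conc\langle i\rangle]}$ is a common extension of $R_\delta$ and $q_\delta$. So
Generic played $r_\delta\geq q_\delta$.
\end{proof}

\begin{theorem}
\label{counter}
For every strongly inaccessible $\lambda$ there is a full support iteration
$\langle\bbP_n,\dot\bbQ_n:n<\omega\rangle$ such that
\begin{enumerate}
\item[(a)] each $\dot\bbQ_n$ is forced to be $\lambda$--complete, to be strongly
fuzzy proper with the trivial base, and to have the $\bar\mu$--Sacks property
for every $\bar\mu$ as in \ref{context};
\item[(b)] $\bbP_\omega$ adds a $\lambda$--Cohen real, so it is not
$\lambda$--bounding.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\lambda^+$--complete collapse of $2^\lambda$ to $\lambda^+$ satisfies (a),
by \cite[A.3.9]{RS777}. Using it as a preliminary step, we may assume $2^\lambda
=\lambda^+$. Take the ideals $\cI_n$ from \ref{ideals}, and let $\dot\bbQ_n$
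name $\bbQ(\cI)$ for the ideal $\cI$ generated by $\cI_n$ in $\bV^{\bbP_n}$. By
induction, each $\bbP_n$ is $\lambda$--complete and $\lambda$--bounding (as in
the successor step of \ref{bound}), so this ideal is rich. Now \ref{closed} and
\ref{good} give (a).

Let $x_n\in\prod_{\alpha<\lambda}H(\alpha)$ be the generic branch added by
$\dot\bbQ_n$. Call $\alpha<\lambda$ a {\em hit\/} if $x_n(\alpha)$ is even for
all $n$. The {\em bit\/} of a hit $\alpha$ is the $b<2$ such that $x_0(\alpha)
\equiv2b\pmod4$. Let $c$ be the sequence of the bits of all hits, in increasing
order. Given $p\in\bbP_\omega$ and an open dense $\cO\subseteq{}^{<\lambda}2$,
we find an extension of $p$ forcing that an initial segment of $c$ lies in
$\cO$. This shows that $c$ has length $\lambda$ and is $\lambda$--Cohen over
$\bV$.

\begin{claim}
There are $r\geq p$ and, in $\bV$, a club $E$ and sets $A_n\in\cI_n$ such that
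each $r\rest n$ forces that $A_n$ is a witness for $r(n)$ and $E\subseteq
C(r(n))$.
\end{claim}

\begin{proof}[Proof of the Claim]
In $\bV^{\bbP_n}$ every condition of $\dot\bbQ_n$ has a witness in $\cI_n$, and
every club includes a club from $\bV$. As $\bbP_\omega$ is $\lambda$--complete,
we may choose conditions $p=p_0\leq p_1\leq\cdots$, sets $A^m_n\in\cI_n$ and
clubs $E^m_n$ such that, for all $m,n$, the condition $p_{m+1}\rest n$ forces
that $A^m_n$ is a witness for $p_m(n)$ and $E^m_n\subseteq C(p_m(n))$. Let
$r(n)$ name $\bigcap_mp_m(n)$ (when this sequence is a chain), and let $A_n=
\bigcup_mA^m_n$ and $E=\bigcap_{m,n}E^m_n$. Apply \ref{closed} with $k=\omega$.
\end{proof}

By \ref{ideals} there is $\delta\in E$ with $\bigcap_nA_n\subseteq\delta$. There
are fewer than $\lambda$ sequences $t\in{}^{\leq\delta}2$, so by successive
extensions we find $s\in{}^{<\lambda}2$ such that $t\conc s\in\cO$ for all of
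them. Let $\langle e_j:j\leq\lh(s)\rangle$ list the first members of $E\setminus
\delta$, and let $\varepsilon=e_{\lh(s)}$.

In $\bV^{\bbP_n}$, above $r\rest n$, choose a node $s_n\in r(n)$ of length
$\varepsilon$ as follows. Below $\delta$ it is arbitrary. At each splitting
level in $[\delta,\varepsilon)$ it takes an $A_n$--quiet value, which is
congruent to $2s(j)$ modulo $4$ if the level is $e_j$, and is odd otherwise.
This is possible because each residue class in $H(\alpha)$ has size $H(\alpha)$.
Since $\delta$ is a splitting level, $s_n$ has odd values at all points of
$[\delta,\varepsilon)$ outside $A_n\cup\{e_j:j<\lh(s)\}$.

Let $r'(n)$ name $r(n)^{[s_n]}$. Every $\alpha\geq\delta$ is outside some $A_n$.
So $r'$ forces that the hits in $[\delta,\varepsilon)$ are exactly the ordinals
$e_j$ for $j<\lh(s)$, with bits $s(j)$. Hence it forces that $c$ begins with
$t\conc s$ for some $t\in{}^{\leq\delta}2$, and this sequence is in $\cO$.
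\end{proof}

\begin{remark}
Under the diamond assumption of \cite[A.3.1]{RS777}, the iteration in
\ref{counter} falls under \cite[A.3.10]{RS777}. So its limit is weakly fuzzy
proper and has $\lambda$--covering. Thus $\lambda$--bounding of the limit in
\ref{sacks}(b) cannot be weakened to either of these properties.
\end{remark}

\begin{problem}
Does \ref{bound}(1) remain true for iterands which are reasonably B--bounding
over a ${\mathcal D}\ell$--parameter in the sense of \cite[\S1]{RS888}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BGS} T. Baumhauer, M. Goldstern and S. Shelah, {\em The higher Cicho\'n
diagram}, Fund. Math. 252 (2021), 241--314. arXiv:1806.08583.

\bibitem{BBFM} J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. Montoya, {\em
Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018),
959--1010. arXiv:1611.08140.

\bibitem{CS} J. Cummings and S. Shelah, {\em Cardinal invariants above the
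continuum}, Ann. Pure Appl. Logic 75 (1995), 251--268.

\bibitem{Ei} T. Eisworth, {\em On iterated forcing for successors of regular
cardinals}, Fund. Math. 179 (2003), 249--266. arXiv:math/0210162.

\bibitem{Gr} S. Grigorieff, {\em Combinatorics on ideals and forcing}, Ann.
Math. Logic 3 (1971), 363--394.

\bibitem{JJ} R. B. Jensen and H. Johnsbr{\aa}ten, {\em A new construction of a
non-constructible $\Delta^1_3$ subset of $\omega$}, Fund. Math. 81 (1974),
279--290.

\bibitem{Ka} A. Kanamori, {\em Perfect-set forcing for uncountable cardinals},
Ann. Math. Logic 19 (1980), 97--114.

\bibitem{Ro} A. Ros{\l}anowski, {\em A case for clubs}, preprint, 2026.
arXiv:2607.23923.

\bibitem{RS655} A. Ros{\l}anowski and S. Shelah, {\em Iteration of
$\lambda$-complete forcing notions not collapsing $\lambda^+$}, Int. J. Math.
Math. Sci. 28 (2001), 63--82. arXiv:math/9906024.

\bibitem{RS860} A. Ros{\l}anowski and S. Shelah, {\em Reasonably complete
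forcing notions}, Quaderni di Matematica 17 (2006), 195--239.
arXiv:math/0508272.

\bibitem{RS777} A. Ros{\l}anowski and S. Shelah, {\em Sheva--Sheva--Sheva: large
creatures}, Israel J. Math. 159 (2007), 109--174. arXiv:math/0210205.

\bibitem{RS888} A. Ros{\l}anowski and S. Shelah, {\em Lords of the iteration},
Set Theory and Its Applications, Contemp. Math. 533, Amer. Math. Soc., 2011,
287--330. arXiv:math/0611131.

\bibitem{RS890} A. Ros{\l}anowski and S. Shelah, {\em Reasonable ultrafilters,
again}, Notre Dame J. Form. Log. 52 (2011), 113--147. arXiv:math/0605067.

\bibitem{Sh186} S. Shelah, {\em Diamonds, uniformization}, J. Symbolic Logic 49
(1984), 1022--1033.

\bibitem{Shf} S. Shelah, {\em Proper and improper forcing}, second edition,
Springer, 1998.

\bibitem{Sh587} S. Shelah, {\em Not collapsing cardinals $\leq\kappa$ in
$(<\kappa)$--support iterations}, Israel J. Math. 136 (2003), 29--115.
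arXiv:math/9707225.

\bibitem{Sh667} S. Shelah, {\em Successor of singulars: combinatorics and not
collapsing cardinals $\leq\kappa$ in $(<\kappa)$--support iterations}, Israel J.
Math. 134 (2003), 127--155. arXiv:math/9808140.

\end{thebibliography}

\end{document}
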